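\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\title{Gradient Fields and the Density Property\\ of Semisimple Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\noi}{\noindent}
\newcommand{\pf}{{\noi \it Proof: }}
\newcommand{\rmk}{\noi {\sc Remark: }}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\holvec}{{\mathcal X}_{\mathcal O}}
\newcommand{\valg}{{\mathcal X}_{\rm alg}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}

\begin{document}
\maketitle

\section{Introduction}

On a Stein manifold, holomorphic vector fields are plentiful, but few of
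them have flows that exist for all time. Anders\'en and Lempert
\cite{a,al} discovered that on $\C^n$, $n\ge 2$, those few are
nevertheless enough to approximate all the others. Varolin \cite{v1} made
this phenomenon into a definition: a complex manifold $X$ has the {\it
density property} if its complete holomorphic vector fields generate a Lie
algebra that is dense, for locally uniform convergence, in the Lie algebra
$\holvec(X)$ of all holomorphic vector fields.

T\'oth and Varolin established the density property for complex semisimple
Lie groups \cite{tv1}, and then for the quotients $G/K$ of a semisimple
group of adjoint type by a reductive subgroup \cite[Theorem 1.1]{tv2}. We
give a short proof of the latter result. The center of $G$ plays no part
in it, so we state the theorem as follows.

\begin{thm}\label{main}
Let $G$ be a connected complex semisimple Lie group, let $K$ be a
reductive subgroup, and let $X=G/K$. Then every algebraic vector field on
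$X$ lies in the Lie algebra generated by the complete algebraic vector
fields. In particular, $X$ has the density property.
\end{thm}

The proof uses the gradient $\nabla f$ of a regular function $f$, taken
with respect to the Killing form. It has two steps.
\begin{enumerate}
\item Every algebraic vector field on $X$ is a sum of brackets of
gradients. This comes from the Leibniz rule and Nakayama's lemma.
\item Every gradient is generated by complete vector fields. Since
$\nabla$ commutes with $G$, one has to check this only for highest weight
vectors, where it can be read off from the formula for $\nabla f$.
\end{enumerate}

The statement of Theorem \ref{main} is known, and has been approached in
two ways. The argument of \cite{tv2} realizes $X$ as an orbit in a
$G$-module $V$ and studies $V^*\otimes\fg$. It rests on a result of
\cite{tv1} about $\mathfrak{sl}(2,\C)$-modules with even weights. The odd
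weights are dealt with by going through the simple root systems one at a
time, and this is where the adjoint hypothesis is needed.

The second approach uses the compatible pairs of Kaliman and Kutzschebauch
\cite{kk1}. Its main task is to find complete vector fields whose kernels
generate an algebra containing a nonzero ideal of $\C[X]$. Donzelli,
Dvorsky and Kaliman \cite{ddk} removed the adjoint hypothesis in this way,
by finding $SL(2,\C)$-actions with no fixed points and with three
dimensional general orbits, and applying Luna's slice theorem to them. The
case of general affine homogeneous spaces, which includes Theorem
\ref{main}, is in \cite{kk2}. The method has since been simplified by
passing from pairs to tuples \cite{afhks}. In particular, Andrist,
Draisma, Freudenburg, Huang and Kutzschebauch \cite{adfhk} showed that an
$\mathfrak{sl}(2,\C)$-triple is compatible exactly when $\C[X]$ contains a
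highest weight vector of weight $2$. They obtain the ideal as the
conductor of a finite birational extension, by means of the invariant
theory of binary forms.

The proof below involves no cases, no choice of a special subgroup, and no
study of the algebra generated by kernels. Apart from textbook facts, it
is self-contained.

\medskip

Several of its ingredients have appeared before. Kazandjian, Mohsen and
Pozzoli \cite{kmp} proved that gradients generate all smooth vector fields
on a compact Riemannian manifold. Independently, Abdelgalil and Georgiou
\cite{ag} proved that single brackets suffice. Identity
(\ref{three-brackets}) below is theirs, and our first step is the complex
algebraic counterpart of their Proposition 1. The idea of finding a
$\C[X]$-module inside the Lie algebra and finishing with Nakayama's lemma
is from \cite{kk1}. The complete fields we use are Varolin's overshears
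\cite{v3}, and those attached to a highest weight vector already occur in
\cite{tv1,tv2}. What we believe to be new is the second step, which
connects gradients with complete vector fields, and the resulting proof of
the theorem.

\medskip

\noi Section \ref{background} fixes notation and collects standard facts.
The first step is carried out in Section \ref{reduce}. Section
\ref{examples}, which is not needed for the proof, illustrates the second
step in rank one, and Section \ref{proof} carries it out in general.

\section{Background Material}\label{background}

Everything in this section is standard. We include the proofs that take
only a few lines.

\subsection*{Algebraic vector fields}

For a smooth affine variety $X$, let $\C[X]$ be the algebra of regular
functions and $\valg(X)$ the $\C[X]$-module of algebraic vector fields.
For functions $u,v$ and vector fields $\theta,\eta$ we have
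\begin{equation}\label{leibniz}
[u\theta,v\eta]=uv[\theta,\eta]+u(\theta v)\eta-v(\eta u)\theta .
\end{equation}

\begin{lem}\label{standard}
Let $X\subset\C^d$ be a smooth affine variety.
\begin{enumerate}
\item[a)] If the values of a $\C[X]$-submodule $M\subset\valg(X)$ span
$T_pX$ for every $p\in X$, then $M=\valg(X)$.
\item[b)] $\valg(X)$ is dense in $\holvec(X)$.
\end{enumerate}
\end{lem}

\pf The module $\valg(X)$ has finitely many generators
$\eta_1,\dots,\eta_r$, and its reduction modulo the maximal ideal of $p$
is $T_pX$. In a), Nakayama's lemma therefore shows that the localization
of $\valg(X)/M$ at every maximal ideal is zero. For b), Cartan's Theorem B
lets us write any holomorphic vector field as $\sum h_j\eta_j$, with $h_j$
entire on $\C^d$. Now approximate the $h_j$ by their Taylor polynomials.
\qed

\subsection*{Semisimple Lie algebras}

Let $\fg$ be the Lie algebra of $G$. Its Killing form
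$B(\xi,\zeta)=\tr(\ad\xi\,\ad\zeta)$ is nondegenerate and
$\Ad(G)$-invariant. Fix a Cartan subalgebra $\fh$ and a set $\Phi^+$ of
positive roots. There is a $B$-orthogonal decomposition
\begin{equation}\label{roots}
\fg=\fh\oplus\bigoplus_{\alpha\in\Phi^+}
\left(\C E_\alpha+\C F_\alpha\right),
\end{equation}
where $E_\alpha$ and $F_\alpha$ are root vectors for $\alpha$ and
$-\alpha$. They are isotropic, and we scale them so that
$B(E_\alpha,F_\alpha)=1$. The elements $H_\alpha=[E_\alpha,F_\alpha]$ span
$\fh$.

Every finite dimensional irreducible $G$-module contains a {\it highest
weight vector}, that is, a common eigenvector of $\fh$ annihilated by all
the $E_\alpha$. See \cite[\S\S 8, 20]{h} for these facts.

\subsection*{Homogeneous spaces}

A {\it reductive} subgroup $K\subset G$ is an algebraic subgroup, not
necessarily connected, whose Lie algebra has the form $\fk=\fk_0+i\fk_0$,
with $\fk_0$ the Lie algebra of a compact subgroup $K_0\subset K$. The
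quotient $X=G/K$ is then a smooth affine variety on which $G$ acts
algebraically. Under the action $(g\cdot f)(p)=f(g^{-1}p)$, the algebra
$\C[X]$ is a sum of finite dimensional irreducible $G$-modules
\cite[Chapter 1]{mfk}.

\begin{lem}\label{killing}
The restriction of $B$ to $\fk$ is nondegenerate.
\end{lem}

\pf Give $\fg$ a $K_0$-invariant Hermitian inner product, so that
$\ad\fk_0$ consists of skew-Hermitian operators. Let $\zeta=u+iv\neq0$
with $u,v\in\fk_0$, and put $\zeta'=-u+iv\in\fk$. Then
$\ad\zeta'=(\ad\zeta)^*$ and $\ad\zeta\ne0$, so $B(\zeta,\zeta')>0$. \qed

\medskip

Each $\xi\in\fg$ defines an algebraic vector field on $X$, denoted by the
same letter, with flow $p\mapsto\exp(-t\xi)p$, $t\in\C$. This assignment
preserves brackets. The group $G$ acts on $\valg(X)$ by push-forward, and
\begin{equation}\label{action}
g\cdot(\xi f)=(\Ad_g\xi)(g\cdot f),\qquad
g\cdot(f\xi)=(g\cdot f)\Ad_g\xi .
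\end{equation}

\subsection*{Overshears}

\begin{defn}
An overshear is a vector field $f\xi$ with $\xi\in\fg$, $f\in\C[X]$ and
$\xi^2f=0$. We write $\cl\subset\valg(X)$ for the Lie algebra generated by
the overshears.
\end{defn}

Taking $f=1$ shows that the fields $\xi\in\fg$ lie in $\cl$. By
(\ref{action}), $G$ permutes the overshears, so $\cl$ is $G$-invariant.

\begin{lem}[Varolin \cite{v3}]\label{complete}
The flow of an overshear exists for all complex time.
\end{lem}

\pf Let $\varphi^s$ be the flow of $\xi$, and let $p\in X$. Since
$\xi^2f=0$, we have $f(\varphi^s(p))=f(p)+s\,(\xi f)(p)$. The linear
equation $\dot s=f(p)+s\,(\xi f)(p)$, $s(0)=0$, has an entire solution
$s(t)$, and $t\mapsto\varphi^{s(t)}(p)$ is the integral curve of $f\xi$
through $p$. \qed

\section{Reduction to gradient fields}\label{reduce}

Let $\xi_1,\dots,\xi_N$ be a basis of $\fg$, and let $\xi^1,\dots,\xi^N$
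be the dual basis with respect to $B$. For $f\in\C[X]$ set
$$
\nabla f=\sum_{i=1}^N(\xi_if)\,\xi^i\in\valg(X),\qquad
q(f)=(\nabla f)f=\sum_{i=1}^N(\xi_if)(\xi^if)\in\C[X].
$$
The tensor $\sum\xi_i\otimes\xi^i$ is independent of the basis, and hence
so is $\nabla$. Clearly $\nabla$ is linear and
$\nabla(uv)=u\nabla v+v\nabla u$. Since $\Ad_g$ carries dual bases to dual
bases, (\ref{action}) gives
\begin{equation}\label{equivariant}
g\cdot\nabla f=\nabla(g\cdot f),\qquad g\in G.
\end{equation}

\begin{lem}[Abdelgalil--Georgiou \cite{ag}]\label{identity}
For all $a,f\in\C[X]$,
\begin{equation}\label{three-brackets}
4f\,q(a)\nabla a=[\nabla a,\nabla(a^2f)]-[\nabla(a^2),\nabla(af)]
+\tfrac13[\nabla(a^3),\nabla f].
\end{equation}
\end{lem}

\pf Put $\theta=\nabla a$, $\eta=\nabla f$ and $q=q(a)=\theta a$. By the
product rule for $\nabla$ and (\ref{leibniz}), the three terms on the
right are
\begin{align*}
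[\theta,\;a^2\eta+2af\theta]
&=a^2[\theta,\eta]+2aq\,\eta+2\bigl(fq+a(\theta f)\bigr)\theta,\\
-[2a\theta,\;a\eta+f\theta]
&=-2a^2[\theta,\eta]-2aq\,\eta
  +2\bigl(fq-a(\theta f)+a(\eta a)\bigr)\theta,\\
{}[a^2\theta,\;\eta]
&=a^2[\theta,\eta]-2a(\eta a)\theta .
\end{align*}
Their sum is $4fq\,\theta$. \qed

\begin{prop}\label{brackets}
Every algebraic vector field on $X$ is a finite sum of brackets
$[\nabla u,\nabla v]$ with $u,v\in\C[X]$.
\end{prop}

\pf Let $M$ be the $\C[X]$-module generated by the fields $q(a)\nabla a$,
$a\in\C[X]$. By Lemma \ref{identity}, every element of $M$ is a sum of the
required kind. By Lemma \ref{standard}a), it remains to show that $M$
spans $T_pX$ for each $p\in X$.

The stabilizer of $p$ is conjugate to $K$, so by Lemma \ref{killing} the
form $B$ is nondegenerate on its Lie algebra $\fk_p$. We may therefore
compute $\nabla$ in a $B$-orthonormal basis $\xi_1,\dots,\xi_N$ of $\fg$
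such that $\xi_{n+1},\dots,\xi_N$ is a basis of $\fk_p$, where $n=\dim X$.
These last fields vanish at $p$, and $\xi_1(p),\dots,\xi_n(p)$ is a basis
of $T_pX$. As $X$ is affine, there are $a_1,\dots,a_n\in\C[X]$ whose
differentials at $p$ form the dual basis, so that
$(\xi_ia_j)(p)=\delta_{ij}$. Then $q(a_j)(p)=1$ and
$(\nabla a_j)(p)=\xi_j(p)$. Thus the fields $q(a_j)\nabla a_j\in M$ span
$T_pX$. \qed

\section{Examples}\label{examples}

We now have to express gradients in terms of overshears. Here is what the
expression looks like when $G=SL(2,\C)$.

\subsection*{Quotients of $SL(2,\C)$}

Take the usual basis, with $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]=H$. Then
$B(E,F)=4$ and $B(H,H)=8$, so
$$
4\nabla f=(Ef)F+(Ff)E+\tfrac12(Hf)H .
$$
If $Ef=0$ and $Hf=mf$, then $fE$ and $(Ff)E$ are overshears, and
$[fE,F]=fH-(Ff)E$. Hence
$$
4\nabla f=\left(1+\tfrac m2\right)(Ff)E+\tfrac m2\,[fE,F]\in\cl .
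$$
The parity of $m$, which is the source of the case analysis in \cite{tv2},
does not matter here.

\subsection*{The quadric surface}

On $SL(2,\C)/\C^*=\{xy+z^2=1\}$ we may take
$$
E=x\partial_z-2z\partial_y,\qquad F=2z\partial_x-y\partial_z,\qquad
H=2x\partial_x-2y\partial_y .
$$
The nonconstant highest weight vectors are the multiples of $x^k$,
$k\ge1$, and the formula above becomes
$$
4\nabla(x^k)=2k(k+1)\,x^{k-1}z\,E+k\,[x^kE,F].
$$
A surface has no three dimensional orbits, so this space falls outside the
$SL(2,\C)$-criterion of \cite{ddk}. Here it needs no separate treatment.

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{prop}\label{gradients}
For every $f\in\C[X]$, the field $\nabla f$ lies in $\cl$.
\end{prop}

\pf By (\ref{equivariant}) and the $G$-invariance of $\cl$, the functions
$f$ with $\nabla f\in\cl$ form a $G$-submodule of $\C[X]$. Since $\C[X]$
is a sum of finite dimensional irreducible modules, it suffices to show
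that this submodule contains every highest weight vector.

Suppose then that $E_\alpha f=0$ for all $\alpha\in\Phi^+$, and that
$Hf=\lambda(H)f$ for all $H\in\fh$. Computing $\nabla f$ in a basis
adapted to (\ref{roots}), we find
\begin{equation}\label{highest}
\nabla f=fT+\sum_{\alpha\in\Phi^+}(F_\alpha f)E_\alpha ,
\end{equation}
where $T\in\fh$ is the vector dual to $\lambda$ under $B$.

We have $E_\alpha F_\alpha f=H_\alpha f=\lambda(H_\alpha)f$, and so
$E_\alpha^2(F_\alpha f)=0$. Thus each term $(F_\alpha f)E_\alpha$ in
(\ref{highest}) is an overshear. The fields $fE_\alpha$ and $F_\alpha$ are
overshears too, so (\ref{leibniz}) gives
$$
fH_\alpha=[fE_\alpha,F_\alpha]+(F_\alpha f)E_\alpha\in\cl .
$$
The $H_\alpha$ span $\fh$. Hence $fT\in\cl$, and therefore
$\nabla f\in\cl$. \qed

\medskip

\noi {\it Proof of Theorem \ref{main}}: Propositions \ref{brackets} and
\ref{gradients} give $\cl=\valg(X)$. The generators of $\cl$ are complete
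by Lemma \ref{complete}, and $\valg(X)$ is dense in $\holvec(X)$ by Lemma
\ref{standard}b). \qed

\medskip

\rmk The proof shows that iterated brackets are not needed. The translates
$\exp(-tF_\alpha)\cdot(fE_\alpha)$, $t\in\C$, are overshears and span a
finite dimensional space. This space contains their derivative at $t=0$,
which is $[fE_\alpha,F_\alpha]$. So Proposition \ref{gradients} holds with
$\cl$ replaced by the linear span of the overshears, and every algebraic
vector field on $X$ is a finite sum of brackets of two overshears.

\end{document}
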